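\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\bz}{{\bar{0}}}
\newcommand{\bo}{{\bar{1}}}
\newcommand{\ul}[1]{\underline{#1}}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary classification of group gradings on $Q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; Secondary 17A70, 17C70, 16W50}
\keywords{Group grading, queer Lie superalgebra, simple Jordan superalgebra, distinguished element, invariant bilinear map}

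\begin{abstract}
We give a short proof of the theorem of Bahturin, Dos Santos, Hornhardt and Kochetov that describes the abelian group gradings on the Lie and Jordan superalgebras $Q(n)$, $n\ge 2$, in terms of gradings on the even part. The product of odd elements is, up to a scalar, the only solution of a linear system determined by the even part. It is therefore homogeneous for every grading of the even part, and its degree is the distinguished element of that grading. The proof uses only linear algebra and needs no knowledge of the automorphisms of the even part.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Abelian group gradings on the classical simple Lie algebras and on the Jordan algebras of matrices are well understood over algebraically closed fields of characteristic not $2$; see \cite{BK,Eld} and the monograph \cite{EK}. For the Lie and Jordan superalgebras $Q(n)$, the problem was solved by Bahturin, Dos Santos, Hornhardt and Kochetov \cite{BDHK}. Their main theorem says that the extensions to $Q(n)$ of a $G$-grading on the even part correspond to the square roots of a certain element $h\in G$, called distinguished. From this they derive the classification of $G$-gradings up to isomorphism and of fine gradings up to equivalence.

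The argument in \cite{BDHK} draws on three bodies of results. The existence of $h$ and its description by characters come from the automorphism group scheme of the even part. The grading on the odd part is found using the Density Theorem and graded modules over graded matrix algebras. The isomorphism problem is solved using generators of the automorphism group of the even part. More recently, Hornhardt and Kochetov \cite{HK} treated the Lie superalgebras $Q(n)$ in characteristic $0$ together with the other classical series, by classifying gradings on associative superalgebras with superinvolution and transferring the result.

Here we prove the three classification theorems of \cite{BDHK} (Theorems \ref{th:main}, \ref{th:iso} and \ref{th:fine} below) without any of these tools. We keep the plan of \cite{BDHK}, which is to regard the odd part as a shifted copy of the even part, but we carry it out with one principle: if the solutions of a system of homogeneous linear equations form a line, then they are homogeneous. Applied to the identification of the even part with the odd part, it produces the shift $d$. Applied to the product of odd elements, it produces $h$. Comparing degrees gives $d^2=h$. The existence of the distinguished element is thus proved rather than quoted, and the Lie and Jordan cases are handled together. The only outside facts we use are Schur's Lemma, the simplicity of the even part, and the formula for the Killing form of $\Sl(N)$.

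The closest precedent is \cite[Remark 5.2]{BDHK}. It points out that, for Lie superalgebras in characteristic $0$, a uniqueness result of Kac \cite{Kac} forces the odd bracket to be homogeneous of some degree. What we add is a direct proof of uniqueness that covers the Jordan case and all the characteristics allowed in \cite{BDHK}, and an identification of the degree that does not involve characters or automorphisms.

Let us fix the terminology. Vector spaces are finite-dimensional over a field $\FF$ with $\chr\FF\ne 2$. As in \cite{BDHK}, all grading groups are abelian. They are written multiplicatively, with identity $e$.

\begin{defi}
A \emph{$G$-grading} on an algebra $A$ is a decomposition $\Gamma:\,A=\bigoplus_{g\in G}A_g$ with $A_gA_k\subseteq A_{gk}$. If $A=A^\bz\oplus A^\bo$ is a superalgebra, each $A_g$ must be the sum of its even and odd parts, and automorphisms must preserve parity. The \emph{components} of $\Gamma$ are the nonzero $A_g$. Two gradings on $A$ are \emph{equivalent} if an automorphism maps the components of one onto those of the other. Two $G$-gradings are \emph{isomorphic} if this can be done preserving degrees.
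\end{defi}

A grading \emph{refines} $\Gamma$ if each of its components lies in a component of $\Gamma$, and $\Gamma$ is \emph{fine} if it has no refinement with strictly more components. A homomorphism $\alpha\colon G\to K$ yields a $K$-grading ${}^\alpha\Gamma$, in which $A_g$ receives degree $\alpha(g)$. We call $G$ the \emph{universal group} of $\Gamma$ if every assignment of degrees in a group $K$ to the components of $\Gamma$ (repetitions allowed) that gives a $K$-grading comes from a unique such $\alpha$. Any grading can be relabeled by its universal group: take the components as generators and impose the relations dictated by their nonzero products.

\section{The superalgebras $Q(n)$}\label{se:Q}

For matrices $x,y\in M_N=M_N(\FF)$, write $[x,y]=xy-yx$ and $x\circ y=xy+yx$. The matrix units are denoted by $E_{ij}$, and $\frs=\Sl(N)$.

\subsection{The Lie and Jordan models}

Let $n\ge 2$. We use the realizations of $Q(n)$ given in \cite[\S 2]{BDHK}. Each is built from an algebra $(S,\cdot)$ and a second product $*$ on $S$.

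In the \emph{Lie case}, $N=n+1$, and we assume that $\chr\FF$ does not divide $N$. Let $x^\sharp=x-\frac1N\tr(x)1$ be the projection of $M_N$ onto $\frs$, and set
\[
S=\frs,\qquad x\cdot y=[x,y],\qquad x*y=(x\circ y)^\sharp .
\]
In the \emph{Jordan case}, $N=n$ and
\[
S=M_N,\qquad x\cdot y=x\circ y,\qquad x*y=[x,y].
\]
In both cases, $Q=Q(n)$ has even part $S$ and odd part $\ul S=\{\ul x\mid x\in S\}$, a copy of $S$. The product of $S$ is extended to $Q$ by
\begin{equation}\label{eq:Q}
x\cdot\ul y=\ul x\cdot y=\ul{x\cdot y},\qquad \ul x\cdot\ul y=x*y .
\end{equation}

Let $m_x$ denote left multiplication by $x\in S$. The algebra $S$ is simple, and remains so over the algebraic closure of $\FF$. Hence, by Schur's Lemma,
\begin{equation}\label{eq:schur}
\text{a linear map $S\to S$ that commutes with all $m_x$ is a scalar.}
\end{equation}
Expanding the products gives the matrix identity
\begin{equation}\label{eq:matrix}
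x\circ(y\circ z)-y\circ(x\circ z)=[[x,y],z]=[x,[y,z]]-[y,[x,z]].
\end{equation}
So in both cases $[m_x,m_y]=\ad\,[x,y]$ on $S$, and these operators span $\ad\frs$.

Now put $\Phi(x,y,z)=x*(y*z)-y*(x*z)$. In the Lie case we have $y\circ z=y*z+\frac2N\tr(yz)1$; we substitute this in \eqref{eq:matrix} and apply $\sharp$. In the Jordan case we use \eqref{eq:matrix} as it stands. The result is
\begin{equation}\label{eq:Phi}
\Phi(x,y,z)=
\begin{cases}
[m_x,m_y]z-\frac4N\bigl(\tr(yz)x-\tr(xz)y\bigr)&\text{(Lie)},\\
[m_x,m_y]z&\text{(Jordan)}.
\end{cases}
\end{equation}
In the Lie case, $\tr(xy)=\frac1{2N}\tr(m_xm_y)$ by the formula for the Killing form. Thus $\Phi$ is expressed through the product of $S$ alone. Also $\Phi\ne0$, because $\Phi(E_{12},E_{23},E_{31})=E_{11}-E_{33}$ in the Lie case and $\Phi(E_{12},E_{21},E_{12})=2E_{12}$ in the Jordan case. In particular, $*\ne0$.

\subsection{Uniqueness of the odd product}

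The following lemma is classical in characteristic $0$; compare \cite{OM}. Its proof uses the familiar device of evaluating on a highest and a lowest weight vector, as in \cite{PRV}.

\begin{lemma}\label{le:invariant}
Let $N\ge2$, and let $B\colon\frs\times\frs\to M_N$ be a bilinear map such that $[z,B(x,y)]=B([z,x],y)+B(x,[z,y])$ for all $x,y,z\in\frs$. Then there are $a,b,c\in\FF$ such that
\[
B(x,y)=a\,xy+b\,yx+c\tr(xy)1\quad\text{for all }x,y\in\frs.
\]
\end{lemma}

\begin{proof}
Let $w=B(E_{1N},E_{N1})$. The matrices $E_{1N}$ and $E_{N1}$ are eigenvectors of $\ad(E_{ii}-E_{jj})$ with opposite eigenvalues. So $w$ commutes with all $E_{ii}-E_{jj}$, and is therefore diagonal. It also commutes with $E_{ij}$ for distinct $i,j\notin\{1,N\}$, since $E_{1N}$ and $E_{N1}$ do. Hence $w=aE_{11}+bE_{NN}+c1$ for some scalars $a,b,c$. The map $a\,xy+b\,yx+c\tr(xy)1$ satisfies the hypothesis of the lemma. Subtracting it, we may assume $w=0$, and we must show that $B=0$.

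Strictly upper triangular matrices commute with $E_{1N}$, so the kernel of $B(E_{1N},-)$ is stable under taking brackets with them. This kernel contains $E_{N1}$. It then contains, in turn,
\begin{align*}
[E_{iN},E_{N1}]&=E_{i1}&&(1<i<N),\\
[E_{1j},E_{i1}]&=\delta_{ij}E_{11}-E_{ij}&&(i,j>1),\\
[E_{1j},E_{11}-E_{jj}]&=-2E_{1j}&&(j>1),
\end{align*}
so it is all of $\frs$. Thus $E_{1N}$ lies in $\{x\in\frs\mid B(x,\frs)=0\}$, which is an ideal by the hypothesis on $B$. Transposing the displayed formulas shows that the ideal generated by $E_{1N}$ is $\frs$. Hence $B=0$.
\end{proof}

\begin{prop}\label{pr:unique}
The scalar multiples of $*$ are precisely the bilinear maps $B\colon S\times S\to S$ satisfying the following conditions:
\begin{enumerate}
\item[(i)] $DB(x,y)=B(Dx,y)+B(x,Dy)$ for all $D=[m_s,m_t]$, $s,t\in S$;
\item[(ii)] in the Lie case, $B$ is symmetric;
\item[(iii)] in the Jordan case, $B$ is skew-symmetric and each $B(x,-)$ is a derivation of $S$.
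\end{enumerate}
\end{prop}

\begin{proof}
The product $*$ satisfies these conditions, because each $\ad z$ is a derivation of the associative algebra $M_N$ and, in the Lie case, commutes with $\sharp$. Conversely, (i) allows us to apply Lemma \ref{le:invariant} to the restriction of $B$ to $\frs\times\frs$. In the Lie case, symmetrizing and applying $\sharp$ gives $B(x,y)=\frac{a+b}2\,x*y$.

In the Jordan case, skew-symmetrizing shows that the map $B'(x,y)=B(x,y)-\frac{a-b}2\,x*y$ vanishes on $\frs\times\frs$. The subspace $\frs$ generates the algebra $S$, since it has codimension $1$ and $\tr(E_{12}\circ E_{21})=2$. As $B'$ is a derivation in each argument, $B'=0$.
\end{proof}

\begin{cor}\label{co:aut}
Every automorphism of $Q$ has the form
\begin{equation}\label{eq:aut}
x+\ul y\mapsto\psi(x)+\lambda\,\ul{\psi(y)},\qquad\psi\in\Aut(S),\ \lambda\in\FF^\times.
\end{equation}
If $\sqrt{-1}\in\FF$, then every $\psi\in\Aut(S)$ occurs.
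\end{cor}

\begin{proof}
An automorphism that restricts to $\psi$ on $S$ sends $\ul y$ to $\ul{T\psi(y)}$ for some linear map $T$. By \eqref{eq:Q}, $T$ commutes with all $m_x$, so it is a scalar by \eqref{eq:schur}.

Now take any $\psi\in\Aut(S)$. The conditions of Proposition \ref{pr:unique} involve only the product of $S$, so they hold for $\psi^{-1}(\psi(x)*\psi(y))$. Hence $\psi(x)*\psi(y)=\mu\,\psi(x*y)$ for some $\mu\in\FF$. By \eqref{eq:Phi}, $\psi$ preserves $\Phi\ne0$, so $\mu^2=1$. If $\lambda^2=\mu$, then \eqref{eq:aut} preserves all the products in \eqref{eq:Q}.
\end{proof}

\section{Homogeneous maps}\label{se:homogeneous}

A multilinear map between $G$-graded vector spaces is \emph{homogeneous of degree $t$} if it sends arguments of degrees $g_1,\dots,g_r$ to an element of degree $tg_1\cdots g_r$. Choosing homogeneous bases, we see that every multilinear map is uniquely a sum of homogeneous maps of distinct degrees, so spaces of multilinear maps are themselves graded. Since $G$ is abelian, degrees multiply when one homogeneous map is substituted into another. The field $\FF$ is placed in degree $e$. The next observation is folklore.

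\begin{lemma}\label{le:line}
Let $W$ be the common kernel of a family of homogeneous linear maps defined on a graded space $V$. If $\dim W=1$, then the elements of $W$ are homogeneous.
\end{lemma}

\begin{proof}
A homogeneous map sends distinct degrees to distinct degrees. So the nonzero homogeneous summands of any $w\in W$ also lie in $W$. They are linearly independent, so there is at most one of them.
\end{proof}

\section{Gradings on the even part}\label{se:even}

\begin{defi}[see {\cite{BK} and \cite[\S 4]{BDHK}}]\label{de:distinguished}
A $G$-grading $\Gamma$ on $S$ has \emph{Type~I} if it is obtained by restricting a $G$-grading of the associative algebra $M_N$, and \emph{Type~II} otherwise. Its \emph{distinguished element} is $e$ in the first case. In the second case, it is the unique $h\in G$ of order $2$ for which the induced $G/\langle h\rangle$-grading has Type~I.
\end{defi}

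We do not assume that such an element exists; this is part of the next statement.

\begin{prop}\label{pr:degree}
For any $G$-grading $\Gamma$ on $S$, the product $*$ is homogeneous, and its degree $h$ is the distinguished element of $\Gamma$.
\end{prop}

\begin{proof}
In condition (i) of Proposition \ref{pr:unique} it suffices to take $s$ and $t$ homogeneous, and then $D$ is homogeneous. So each of the conditions (i)--(iii) says that $B$ is annihilated by certain homogeneous linear maps, namely those sending $B$ to
\begin{gather*}
DB(x,y)-B(Dx,y)-B(x,Dy),\qquad B(x,y)\mp B(y,x),\\
B(x,y\cdot z)-B(x,y)\cdot z-y\cdot B(x,z),
\end{gather*}
viewed as multilinear maps of $x,y,z$. By Lemma \ref{le:line}, $*$ is homogeneous of some degree $h$.

In the Lie case, the form $\tr(xy)=\frac1{2N}\tr(m_xm_y)$ has degree $e$, because a homogeneous operator of degree different from $e$ has trace zero. So in both cases $\Phi$ has degree $e$ by \eqref{eq:Phi}. By its definition, $\Phi$ has degree $h^2$. Since $\Phi\ne0$, we get $h^2=e$.

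Next, $\Gamma$ has Type~I if and only if $h=e$. Indeed, if $\Gamma$ comes from a grading on $M_N$, then the matrix product and the identity matrix have degree $e$, hence so do $\sharp$ (in the Lie case) and $*$. Conversely, let $h=e$. For $x,y\in S$ we have
\[
xy=\begin{cases}
\frac12(x\cdot y+x*y)+\frac1N\tr(xy)1&\text{(Lie)},\\
\frac12(x\cdot y+x*y)&\text{(Jordan)}.
\end{cases}
\]
Thus $\Gamma$, extended by $\deg 1=e$ in the Lie case, is a grading on the associative algebra $M_N$.

Finally, for any homomorphism $\alpha\colon G\to K$, the degree of $*$ with respect to ${}^\alpha\Gamma$ is $\alpha(h)$. So ${}^\alpha\Gamma$ has Type~I exactly when $\alpha(h)=e$. Together with $h^2=e$, this shows that $h$, and only $h$, satisfies Definition \ref{de:distinguished}.
\end{proof}

\section{Gradings on $Q(n)$}\label{se:gradings}

Throughout this section, $Q=Q(n)$, $n\ge2$, is the Lie or Jordan superalgebra of Section \ref{se:Q}. Given a $G$-grading $\Gamma:\,S=\bigoplus_{g\in G}S_g$ and $d\in G$, we follow \cite{BDHK} in writing $\Gamma\oplus\ul\Gamma^{[d]}$ for the decomposition of the space $Q$ in which $S_g$ has degree $g$ and $\ul{S_g}$ has degree $gd$.

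\begin{thm}[{\cite[Theorem 5.1]{BDHK}}]\label{th:main}
Let $\Gamma$ be a $G$-grading on $Q^\bz=S$ with distinguished element $h$. A decomposition of $Q$ is a $G$-grading extending $\Gamma$ if and only if it equals $\Gamma\oplus\ul\Gamma^{[d]}$ for some $d\in G$ with $d^2=h$.
\end{thm}

\begin{proof}
Suppose a grading on $Q$ extends $\Gamma$. Consider the linear maps $T\colon S\to\ul S$ such that $T(x\cdot y)-x\cdot T(y)=0$ for all $x,y\in S$. By \eqref{eq:schur}, they are the scalar multiples of $x\mapsto\ul x$. By Lemma \ref{le:line}, this bijection is homogeneous of some degree $d$. In other words, the grading is $\Gamma\oplus\ul\Gamma^{[d]}$.

It remains to decide when $\Gamma\oplus\ul\Gamma^{[d]}$ is a grading. By \eqref{eq:Q}, products with an even factor have the correct degree for every $d$. For two odd factors, Proposition \ref{pr:degree} gives
\[
\ul{S_g}\cdot\ul{S_k}=S_g*S_k\subseteq S_{gkh},
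\]
whereas the required degree is $gkd^2$. Since $*\ne0$, the condition is $d^2=h$.
\end{proof}

Theorem \ref{th:main} holds over any field satisfying our assumptions on the characteristic. For the last two theorems we also assume $\sqrt{-1}\in\FF$; in particular, they apply when $\FF$ is algebraically closed.

\begin{thm}[{\cite[Theorem 5.4]{BDHK}}]\label{th:iso}
Two $G$-gradings $\Gamma\oplus\ul\Gamma^{[c]}$ and $\Delta\oplus\ul\Delta^{[d]}$ on $Q$ are isomorphic if and only if $\Gamma\cong\Delta$ and $c=d$.
\end{thm}

\begin{proof}
The automorphism \eqref{eq:aut} maps $S_g$ onto $\psi(S_g)$ and $\ul{S_g}$ onto $\ul{\psi(S_g)}$. So it takes the first grading to the second exactly when $\psi$ takes $\Gamma$ to $\Delta$ and $c=d$. Now apply Corollary \ref{co:aut}.
\end{proof}

Let $\Gamma$ be any grading on $S$, with universal group $G$ and distinguished element $h$. Let $G[h^{1/2}]$ be the abelian group obtained from $G$ by adjoining a generator $h^{1/2}$ with the single relation $(h^{1/2})^2=h$. It contains $G$ as a subgroup of index $2$. By Theorem \ref{th:main},
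\[
\tilde\Gamma=\Gamma\oplus\ul\Gamma^{[h^{1/2}]}
\]
is a $G[h^{1/2}]$-grading on $Q$. Since $h^{1/2}\notin G$, its components are the components $S_g$ of $\Gamma$ and their copies $\ul{S_g}$.

\begin{thm}[{\cite[Theorem 5.7]{BDHK}}]\label{th:fine}
Up to relabeling of components, the fine gradings on $Q$ are precisely the gradings $\tilde\Gamma$ with $\Gamma$ a fine grading on $S$. The universal group of $\tilde\Gamma$ is $G[h^{1/2}]$. The gradings $\tilde\Gamma$ and $\tilde\Delta$ are equivalent if and only if $\Gamma$ and $\Delta$ are.
\end{thm}

\begin{proof}
By Theorem \ref{th:main}, splitting the components of a grading on $Q$ into their even and odd parts yields the components of $\tilde\Delta$, where $\Delta$ is the restriction to $S$. Hence every fine grading on $Q$, and every refinement of a grading $\tilde\Gamma$, has the form $\tilde\Delta$. Moreover, $\tilde\Delta$ properly refines $\tilde\Gamma$ if and only if $\Delta$ properly refines $\Gamma$. This proves the first claim.

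Suppose we assign degrees in a group $K$ to the components of $\tilde\Gamma$ so as to obtain a $K$-grading. On the even components, the assignment is given by a unique homomorphism $\alpha\colon G\to K$. By Theorem \ref{th:main}, $\ul{S_g}$ then has degree $\alpha(g)c$ for a unique $c\in K$, and $c^2=\alpha(h)$. Such a pair $(\alpha,c)$ is the same thing as a homomorphism $G[h^{1/2}]\to K$, so this group is universal.

Finally, the automorphism \eqref{eq:aut} maps the components of $\tilde\Gamma$ onto those of $\tilde\Delta$ exactly when $\psi$ maps the components of $\Gamma$ onto those of $\Delta$. The last claim follows from Corollary \ref{co:aut}.
\end{proof}

Over an algebraically closed field, explicit lists of gradings on $Q(n)$ are obtained, as in \cite{BDHK}, by inserting into these theorems the lists for $\Sl(n+1)$ and for the Jordan algebra of $n\times n$ matrices from \cite[\S 3.3 and \S 5.6]{EK}.

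\end{document}
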